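\documentclass[10pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{stmaryrd}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Rm}{\mathrm{Rm}}
\newcommand{\ip}[1]{\left\langle#1\right\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\numberwithin{equation}{section}

\begin{document}

\title{Rigidity of nonnegatively curved manifolds with harmonic Weyl tensor}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study closed manifolds with harmonic Weyl tensor and nonnegative sectional curvature in all dimensions $n\geq4$, without assuming a soliton equation or constant scalar curvature. We prove that an analytic metric of this kind is locally conformally flat or has parallel Ricci tensor, provided that the sum of any two Ricci eigendistributions is integrable. This condition is automatic when there are at most two Ricci eigenvalues, and only part of it is used. If the curvature is strongly nonnegative, it is needed only for the intermediate eigenvalues of multiplicity at least four. The proofs rest on a dichotomy for general Codazzi tensors: under the same hypotheses, an eigendistribution is either parallel or has conformally flat leaves. As a by-product, we obtain a sphere theorem for positively curved manifolds carrying a Codazzi tensor.
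\end{abstract}

\section{Introduction and main results}

A Riemannian manifold $(M^n,g)$, $n\geq4$, has \emph{harmonic Weyl tensor} if its Weyl tensor $W$ is divergence free. Equivalently, its Schouten tensor $A=\Ric-\frac{R}{2(n-1)}g$ satisfies the Codazzi equation
\begin{equation}\label{codazzi}
(\nabla_XA)(Y,Z)=(\nabla_YA)(X,Z).
\end{equation}
The basic examples are the locally conformally flat metrics and the metrics with parallel Ricci tensor. The latter are locally products of Einstein metrics. There are many other examples, such as the warped products $I\times_hN$ with $N$ Einstein and $h$ arbitrary \cite[16.26]{besse}. All manifolds in this article are connected, unless stated otherwise.

Much is known when the metric also satisfies a soliton equation. Complete gradient shrinking Ricci solitons with harmonic Weyl tensor are rigid \cite{fega,muse}, and the local classification of gradient Ricci solitons is due to Kim \cite{kim1,kim3}. For the gradient almost Ricci solitons of \cite{pigola}, Borges, Hor\'acio and dos Santos \cite{bhs}, following Catino \cite{catino} and Kim \cite{kim2}, showed that the metric is locally a multiply warped product with at most three Ricci eigenvalues. They also classified the case of two eigenvalues. In these local results, the gradient of the potential is an eigenvector of the Ricci tensor, and \eqref{codazzi} reduces to ordinary differential equations.

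Without a potential, rigidity has been obtained from the sign of the curvature. If $M$ is closed, the sectional curvature is nonnegative and $R$ is \emph{constant}, then \eqref{codazzi} forces $\nabla\Ric=0$, by a theorem of Berger and Ebin \cite{be}. If $R$ is allowed to vary, the available results come from Tachibana's method \cite{tachibana}, which requires more than a sign on the sectional curvature. Tran \cite{tran} proved that a closed manifold with harmonic Weyl tensor and positive curvature operator is locally conformally flat. The hypothesis was later weakened to conditions on sums of eigenvalues of the curvature operator \cite{pw,cmr}. There are also versions for the curvature operator of the second kind \cite{fulu}, and pinching results in dimension four \cite{ribeiro}. See \cite{lipe} for recent progress when $R$ is constant.

These results suggest the following question: \emph{is every closed manifold with harmonic Weyl tensor and nonnegative sectional curvature either locally conformally flat or Ricci-parallel?} Tachibana's method alone cannot answer it. Its conclusion is $\nabla W=0$, whereas there are positively curved Einstein metrics which are not locally symmetric, such as Jensen's metrics on $\mathbb S^{4k+3}$.

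The goal of this article is to answer the question affirmatively, in all dimensions, for analytic metrics whose Ricci eigendistributions satisfy an integrability condition. To state it, let $A$ be any Codazzi tensor, that is, a symmetric $2$-tensor satisfying \eqref{codazzi}. Let $M_A$ be the open dense set on which the number of its distinct eigenvalues is locally constant. We call three eigenvalues $\mu_1<\mu_2<\mu_3$ at a point of $M_A$ a \emph{coupled triple} if
\[
(\nabla_{X_1}A)(X_2,X_3)\neq0
\]
for some corresponding eigenvectors $X_1,X_2,X_3$. The sum of two eigendistributions is integrable exactly when the two eigenvalues never lie in a common coupled triple (Lemma \ref{coupled}). We shall use the following two conditions.
\begin{enumerate}
\item[(I)] The middle eigenvalue of every coupled triple has multiplicity at most three.
\item[(II)] Every coupled triple contains at least two simple eigenvalues.
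\end{enumerate}
Both hold if there are no coupled triples. Neither of them restricts the number of eigenvalues, nor the couplings among simple eigenvalues.

\begin{theorem}\label{main}
Let $(M^n,g)$, $n\geq4$, be a closed analytic Riemannian manifold with harmonic Weyl tensor and nonnegative sectional curvature. If its Schouten tensor satisfies \textup{(I)} and \textup{(II)}, then $M$ is locally conformally flat or has parallel Ricci tensor.
\end{theorem}

Condition (II) can be removed at the cost of a stronger curvature assumption. A metric has \emph{strongly nonnegative curvature} \cite{bm} if, at each point, its curvature operator becomes positive semidefinite after adding a $4$-form. This notion goes back to Thorpe \cite{thorpe}. It lies between nonnegative curvature operator and nonnegative sectional curvature.

\begin{theorem}\label{strong}
Let $(M^n,g)$, $n\geq4$, be a closed analytic Riemannian manifold with harmonic Weyl tensor and strongly nonnegative curvature. If its Schouten tensor satisfies \textup{(I)}, then $M$ is locally conformally flat or has parallel Ricci tensor.

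If all Ricci eigenvalues have multiplicity at most three on $M_A$, then this theorem and Theorem \ref{main} also hold for smooth metrics, and in the second alternative $M$ is locally symmetric.
\end{theorem}

\begin{corollary}\label{positive}
Assume in Theorem \ref{main} or Theorem \ref{strong} that the sectional curvature is positive. Then $M$ is Einstein, or its universal covering is conformally diffeomorphic to the round sphere.
\end{corollary}

Conditions (I) and (II) are automatic for the types of metrics considered in \cite{bhs}, whether or not they carry a soliton structure.

\begin{corollary}\label{two}
Let $(M^n,g)$, $n\geq4$, be a closed analytic Riemannian manifold with harmonic Weyl tensor and nonnegative sectional curvature. Suppose that, on some nonempty open set, either the Ricci tensor has at most two distinct eigenvalues, or $g$ is a multiply warped product with a one-dimensional base and Einstein fibers. Then $M$ is locally conformally flat or has parallel Ricci tensor.

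In particular, if such a closed manifold is a gradient almost Ricci soliton with nonconstant potential, then it is locally conformally flat.
\end{corollary}

The curvature assumption cannot be omitted, as shown by the warped products $\mathbb S^1\times_hN$, where $N$ is a closed Einstein manifold of nonconstant curvature.

The obstacle to Tachibana's method is the curvature inside the large Ricci eigenspaces, where the metric may look like an arbitrary Einstein metric. Our next result removes this obstacle. It holds for any Codazzi tensor, with no assumption on its trace.

\begin{theorem}\label{dichotomy}
Let $(M^n,g)$ be a closed analytic Riemannian manifold with nonnegative sectional curvature, and let $A$ be an analytic Codazzi tensor satisfying \textup{(I)}. Let $V$ be an eigendistribution of $A$ of rank at least four, defined on a connected open subset of $M_A$. Then either $V$ is parallel or its leaves are locally conformally flat.
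\end{theorem}

\begin{corollary}\label{sphere}
Let $(M^n,g)$, $n\geq3$, be a closed analytic Riemannian manifold with positive sectional curvature. Suppose it carries an analytic Codazzi tensor which satisfies \textup{(I)} and \textup{(II)} and is not a constant multiple of $g$. Then the curvature operator of $g$ is positive, and $M$ is diffeomorphic to a spherical space form.
\end{corollary}

We do not settle the question above in full: we do not know whether (I), (II) or analyticity can be dropped from Theorem \ref{main}. In Corollary \ref{sphere}, analyticity is necessary (Remark \ref{smoothfail}).

Our arguments start from the results of Derdzi\'nski \cite{derd} and Derdzi\'nski and Shen \cite{ds}. For the local theory of Codazzi tensors with two eigenvalues and nonconstant trace, see \cite{tojeiro,merton,cmm}. The Riccati equation along the leaves, and its use in proving their completeness, are modeled on the work of Ferus \cite{ferus} and Reckziegel \cite{reck}. Integrating the divergence of a mean curvature vector is a familiar device in foliation theory \cite{walczak}. The main new ingredients are a \emph{pointwise} lower bound for this divergence, obtained from a maximum principle on each leaf (Proposition \ref{divbound}), and an algebraic identity which controls the effect of Thorpe's $4$-form on the Bochner formula (Lemma \ref{half}).

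The article is organized as follows. Section \ref{prelim} collects the known facts that we need. In Section \ref{leaves}, we study the leaves of an eigendistribution and prove Theorem \ref{dichotomy}. In Section \ref{algebra}, we show that the curvature term in the Bochner formula is nonnegative once these leaves are conformally flat. The remaining results are proved in Section \ref{proofs}. The Appendix justifies an integration by parts across the set where eigenvalues collide.

\section{Preliminaries}\label{prelim}

We write $R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$ and $\Rm(X,Y,Z,T)=\ip{R(X,Y)T,Z}$. Thus $\Rm(X,Y,X,Y)$ is the sectional curvature when $X,Y$ are orthonormal. We regard $\Rm$, and any $4$-form $\omega$, as symmetric operators on $\Lambda^2T_pM$ through
\[
\ip{\Rm(X\wedge Y),Z\wedge T}=\Rm(X,Y,Z,T),\qquad \ip{\omega(X\wedge Y),Z\wedge T}=\omega(X,Y,Z,T).
\]
Symmetric $2$-tensors are identified with self-adjoint endomorphisms. For a subspace $V\subset T_pM$, we denote by $W_V$ the Weyl part of the algebraic curvature tensor $\Rm|_V$ on $V$. It is zero if $\dim V\leq3$. In general, $W_V=0$ means that $\Rm|_V$ is the Kulkarni--Nomizu product $b\varowedge g|_V$ for a symmetric tensor $b$ on $V$.

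\subsection{Results on Codazzi tensors}

By \eqref{codazzi}, the covariant derivative of a Codazzi tensor is totally symmetric. Its eigenspaces constrain the curvature as follows.

\begin{lemma}[Derdzi\'nski--Shen {\cite{ds}, \cite[16.14]{besse}}]\label{DS}
Let $A$ be a Codazzi tensor and let $V_1,\ldots,V_k$ be its eigenspaces at an arbitrary point. Then every subspace $V_a\wedge V_b$, $1\leq a\leq b\leq k$, is invariant under $\Rm$.
\end{lemma}

In particular, if $V$ is an eigenspace, then $\Rm$ vanishes whenever an odd number of its arguments lie in $V$ and the others lie in $V^\perp$. Moreover, $\Rm(X,X',Y,Y')=0$ for $X,X'\in V_a$ and $Y,Y'\in V_b$, $a\neq b$. By the first Bianchi identity,
\begin{equation}\label{sym}
\Rm(X,Y,X',Y')\ \text{ is symmetric in $X,X'$ and symmetric in $Y,Y'$.}
\end{equation}

Suppose that $g$ and $A$ are analytic, and let $k$ be the maximal number of distinct eigenvalues. Then $M\setminus M_A$ is the proper analytic subset on which $\mathrm{Id},A,\ldots,A^{k-1}$ are linearly dependent.

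\begin{lemma}\label{coupled}
On an open subset of $M_A$, the sum $V_a\oplus V_b$ of two eigendistributions is integrable if and only if no coupled triple contains both $\mu_a$ and $\mu_b$. If $g$ and $A$ are analytic and there are no coupled triples on some nonempty open set, then there are none on $M_A$.
\end{lemma}

\begin{proof}
Each eigendistribution is integrable \cite{derd}. Let $X,Y,Z$ be sections of distinct eigendistributions $V_a,V_b,V_c$. Then $(\nabla_XA)(Y,Z)=(\mu_b-\mu_c)\ip{\nabla_XY,Z}$, and hence
\[
\ip{[X,Y],Z}=\left(\frac1{\mu_b-\mu_c}-\frac1{\mu_a-\mu_c}\right)(\nabla_XA)(Y,Z).
\]
This proves the first assertion. For the second, consider the analytic tensor
\[
\sum_\sigma\operatorname{sgn}(\sigma)\,\nabla A\big(A^{\sigma(0)}X,A^{\sigma(1)}Y,A^{\sigma(2)}Z\big),
\]
where $\sigma$ runs over the permutations of $\{0,1,2\}$. On eigenvectors it equals $\nabla A(X,Y,Z)$ times the Vandermonde determinant of the three eigenvalues. So it vanishes at a point of $M_A$ exactly when there is no coupled triple there.
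\end{proof}

\begin{lemma}[Berger--Ebin {\cite{be}, \cite[16.9]{besse}}]\label{BE}
On a closed manifold with nonnegative sectional curvature, a Codazzi tensor with constant trace is parallel.
\end{lemma}

\subsection{The Bochner formula for the Weyl tensor}

A bivector acts on vectors by $(X\wedge Y)Z=\ip{X,Z}Y-\ip{Y,Z}X$, and on tensors as a derivation. Given a symmetric operator $Q$ on $\Lambda^2T_pM$ and a tensor $F$, set
\[
\mathcal B(Q,F)=\sum_{\alpha,\beta}\ip{Q\xi_\alpha,\xi_\beta}\ip{\xi_\alpha F,\xi_\beta F},
\]
where $\{\xi_\alpha\}$ is an orthonormal basis of $\Lambda^2T_pM$. This expression is linear in $Q$, and it is nonnegative if $Q\geq0$. When the Weyl tensor is harmonic, it satisfies (see \cite{pw,cmr})
\[
\tfrac12\Delta|W|^2=|\nabla W|^2+\tfrac12\mathcal B(\Rm,W).
\]
Furthermore, a Riemannian manifold with $\nabla W=0$ is locally conformally flat or locally symmetric \cite{dr}. Integration therefore gives the following standard fact.

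\begin{lemma}\label{bochner}
Let $(M^n,g)$, $n\geq4$, be closed with harmonic Weyl tensor. If $\mathcal B(\Rm,W)\geq0$ on a dense set, then $M$ is locally conformally flat or locally symmetric.
\end{lemma}

\section{The leaves of a Codazzi tensor in nonnegative curvature}\label{leaves}

In this section we prove Theorem \ref{dichotomy}. Throughout, $M$ is closed, $g$ is analytic, $A$ is an analytic Codazzi tensor, and $d$ is an integer with $4\leq d<n$.

Eigenvalues may be permuted along loops, and a leaf may leave $M_A$. For these reasons we work on the following space. Let $\mathcal M_d$ be the set of pairs $(p,\mu)\in M\times\mathbb R$ such that $\mu$ is an eigenvalue of $A_p$ of multiplicity $d$ which does not split near $p$. By this we mean that, at all points near $p$, the $d$ eigenvalues close to $\mu$ coincide. Locally, $\mathcal M_d$ is the graph of an analytic function. It is thus a manifold, possibly disconnected, and its projection to $M$ is a local diffeomorphism. We pull back $g$ and $A$ to it. The part lying over $M_A$ is dense, and contains all the eigenvalues of multiplicity $d$ at points of $M_A$.

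On $\mathcal M_d$ we have the globally defined analytic objects
\[
V=\ker(A-\mu),\qquad N=V^\perp,\qquad S=(A-\mu)|_N,\qquad P=S^{-1}.
\]
The letters $X,X',X''$ denote sections of $V$, and $Y,Z,J$ denote sections of $N$. We write $D_XY=(\nabla_XY)^N$, and define endomorphisms of $N$ by
\[
T_XY=-(\nabla_YX)^N,\qquad K_XY=R(Y,X)X.
\]
By Lemma \ref{DS}, $K_X$ preserves every eigenspace of $A$ contained in $N$. Therefore it commutes with $P$.

\subsection{A linear equation along the leaves}

The first two items below are due to Derdzi\'nski \cite{derd} (see also \cite[Proposition 18]{tojeiro}).

\begin{lemma}\label{first}
On $\mathcal M_d$ the following hold.
\begin{enumerate}
\item There is a section $H$ of $N$ such that $(\nabla_XX')^N=\ip{X,X'}H$. Thus $V$ is integrable, with totally umbilical leaves.
\item $X(\mu)=0$ and $D_XH=0$. In particular, $\nabla_XH=-|H|^2X$.
\item $D_XS=ST_X$ and $D_XP=-T_XP$.
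\item The normal bundle of each leaf is flat. Its local parallel sections are the fields $SJ$, where $J$ is projectable, that is, $[X,J]\in V$ for all $X$.
\end{enumerate}
\end{lemma}

\begin{proof}
The symmetry of $\nabla A$ gives
\[
-\ip{S(\nabla_XX')^N,Y}=(\nabla_XA)(X',Y)=(\nabla_YA)(X,X')=Y(\mu)\ip{X,X'},
\]
which proves item 1. It also gives $X(\mu)\ip{X',X''}=X'(\mu)\ip{X,X''}$. By Lemma \ref{DS},
\[
0=(R(X,X')X'')^N=\ip{X',X''}D_XH-\ip{X,X''}D_{X'}H.
\]
Taking $X'=X''\perp X$ in these two identities proves item 2. Next,
\[
\ip{(D_XS)Y,Z}=(\nabla_XA)(Y,Z)=(\nabla_YA)(X,Z)=\ip{ST_XY,Z},
\]
and item 3 follows. Finally, in a foliation chart every normal vector extends to a projectable field $J$. Such a field satisfies $D_XJ=-T_XJ$, so $D_X(SJ)=0$ by item 3.
\end{proof}

Define an endomorphism $\Xi$ of $N$ by
\begin{equation}\label{Xi}
\Xi(SY)=(\nabla_YH)^N-\ip{H,Y}H+|H|^2Y.
\end{equation}
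The tangential part of $\dv H$ equals $-d|H|^2$, by item 2. Taking the trace in \eqref{Xi}, we get
\begin{equation}\label{divH}
\dv H=\tr(\Xi S)-(n-1)|H|^2.
\end{equation}

\begin{proposition}\label{linear}
The endomorphism $\Xi$ is parallel along the leaves. For every unit vector $X\in V$,
\begin{equation}\label{key}
D^2_{X,X}P+(K_X+|H|^2)P=\Xi,
\end{equation}
where $D^2$ is the second covariant derivative along the leaf.
\end{proposition}

\begin{proof}
Let $J$ be projectable, so that $(\nabla_JX)^N=D_XJ$. By Lemma \ref{first},
\begin{align*}
(\nabla_X\nabla_JH)^N&=D_X(\nabla_JH)^N+\ip{\nabla_JH,X}H=D_X(\nabla_JH)^N-\ip{H,D_XJ}H,\\
(\nabla_J\nabla_XH)^N&=-|H|^2D_XJ,\qquad(\nabla_{[X,J]}H)^N=0.
\end{align*}
On the other hand, $(R(X,J)H)^N=0$ by Lemma \ref{DS}. Since $D_XH=0$, these identities say that $D_X(\Xi(SJ))=0$. As the fields $SJ$ are parallel and span $N$, we conclude that $D_X\Xi=0$.

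Now extend a unit vector $X\in V$ to a section of $V$ such that $(\nabla X)^V=0$ at the given point. At this point we have $[Y,X]=-T_XY-D_XY+\ip{H,Y}X$, and
\begin{align*}
(\nabla_Y\nabla_XX)^N&=(\nabla_YH)^N,\\
(\nabla_X\nabla_YX)^N&=-(D_XT)_XY-T_XD_XY,\\
(\nabla_{[Y,X]}X)^N&=T_X^2Y+T_XD_XY+\ip{H,Y}H.
\end{align*}
Consequently,
\[
K_X+|H|^2=(D_XT)_X-T_X^2+\Xi S.
\]
By item 3 of Lemma \ref{first}, $D^2_{X,X}P=\big(T_X^2-(D_XT)_X\big)P$. Composing the last display with $P$ on the right gives \eqref{key}.
\end{proof}

\begin{lemma}\label{complete}
The leaves of $V$ in $\mathcal M_d$ are complete.
\end{lemma}

\begin{proof}
Let $\gamma:[0,t_0)\to\mathcal M_d$, $t_0<\infty$, be a unit speed geodesic of a leaf. Its projection to $M$ converges to a point $p$ as $t\to t_0$, and $\mu$ and $|H|$ are constant along it. In a parallel normal frame, \eqref{key} is a linear differential equation for $P$ with bounded coefficients and constant right-hand side. Thus $P$ is bounded along $\gamma$, which means that the other eigenvalues of $A$ stay away from $\mu$. Hence $\mu$ is an eigenvalue of $A_p$ of multiplicity exactly $d$.

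On a small ball around $p$, the eigenvalues close to $\mu$ define an analytic $A$-invariant subbundle of rank $d$. The trace-free part of $A$ on this subbundle vanishes near the projection of $\gamma(t)$, for $t$ close to $t_0$. By analyticity it vanishes on the whole ball. Therefore $(p,\mu)\in\mathcal M_d$, and $\gamma$ extends past $t_0$ in a foliation chart around this point.
\end{proof}

\subsection{A lower bound for the divergence of the mean curvature}

For the rest of this section, we assume that the sectional curvature is nonnegative and that $A$ satisfies (I). Write $N=N_+\oplus N_-$, where $N_+$ and $N_-$ are the sums of the eigenspaces of $S$ with positive and negative eigenvalues. These are smooth subbundles, because $S$ is invertible. Condition (I) enters only through the next lemma.

\begin{lemma}\label{sides}
The subbundles $N_\pm$ are parallel along the leaves, and $\Xi$ is self-adjoint and preserves them.
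\end{lemma}

\begin{proof}
Since $d\geq4$, condition (I) gives $\ip{(D_XS)Y,Z}=(\nabla_XA)(Y,Z)=0$ for $Y\in N_+$ and $Z\in N_-$. This holds over $M_A$, and then everywhere by continuity. Consider the map $\beta:N_+\to N_-$ given by $\beta Y=(D_XY)^{N_-}$. We have just shown that $\beta S=S\beta$. As $S|_{N_+}$ and $S|_{N_-}$ have no common eigenvalue, $\beta=0$. The assertions about $\Xi$ now follow from \eqref{key}, since $K_X$ commutes with $P$.
\end{proof}

\begin{proposition}\label{divbound}
On $\mathcal M_d$ we have
\begin{equation}\label{ineq}
\dv H\geq-(n-1)|H|^2.
\end{equation}
Moreover, $V$ is parallel on every connected component of $\mathcal M_d$ on which $H$ vanishes identically.
\end{proposition}

\begin{proof}
Since $K_X\geq0$ commutes with $P$, the endomorphism $(K_X+|H|^2)P$ is nonnegative on $N_+$ and nonpositive on $N_-$.

Let $L$ be a leaf on which $H\neq0$. By the Gauss equation, its sectional curvature is at least the positive constant $|H|^2$. By Lemma \ref{complete} and Myers' theorem, its universal covering $\widetilde L$ is compact. Every vector of $N_+$ extends to a parallel section $Y$ of $N_+$ over $\widetilde L$. At a minimum point of the function $\varphi=\ip{PY,Y}$, equation \eqref{key} gives
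\[
\ip{\Xi Y,Y}=\nabla_L^2\varphi(X,X)+\ip{(K_X+|H|^2)PY,Y}\geq0.
\]
The left-hand side is constant on $\widetilde L$. Hence $\Xi\geq0$ on $N_+$ at \emph{every} point of $L$. Using a maximum point instead, we obtain $\Xi\leq0$ on $N_-$. It follows that $\tr(\Xi S)\geq0$, and \eqref{divH} gives \eqref{ineq} wherever $H\neq0$. By continuity, \eqref{ineq} holds on the closure of this set, and it is trivial on the complement of that closure.

Suppose now that $H\equiv0$ on a component, so that $\Xi=0$ there. Let $\gamma:\mathbb R\to\mathcal M_d$ be a unit speed geodesic of a leaf in this component, and let $Y$ be a nonzero parallel section of $N_\pm$ along it. By \eqref{key}, the positive function $\pm\ip{PY,Y}$ is concave on $\mathbb R$, hence constant. Since $D_XP$ is self-adjoint and preserves $N_\pm$, we get $D_XP=0$. Thus $T_X=0$. Together with $H=0$, this says that $V$ is parallel.
\end{proof}

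\subsection{The Weyl tensor of the leaves}

By the Gauss equation and umbilicity, $W_V$ is the Weyl tensor of the induced metric on the leaves. Consider the analytic function $u=|W_V|^2$ on $\mathcal M_d$.

\begin{lemma}\label{transport}
For every $Y\in N$,
\begin{equation}\label{du}
4u\ip{H,Y}=Y(u)=2\ip{W_V,(\nabla_Y\Rm)|_V}.
\end{equation}
\end{lemma}

\begin{proof}
Extend $Y$ to a projectable field. Its local flow maps leaves to leaves, and $\mathcal L_Yg=-2\ip{H,Y}g$ on $V$. Hence the flow pulls the leaf metrics back to $e^{2\psi_t}g|_V$, where $\psi_0=0$ and $\partial_t\psi_t|_{t=0}=-\ip{H,Y}$. Under this conformal change, the squared norm of the Weyl tensor is multiplied by $e^{-4\psi_t}$. This proves the first equality.

By Lemma \ref{DS}, $\Rm$ vanishes when exactly one argument lies in $N$ and the others lie in $V$. So the derivative of $\Rm|_V$ in the direction $Y$, for the connection induced on the bundle $V$, is $(\nabla_Y\Rm)|_V$. The orthogonal projection onto the Weyl part is parallel for this connection, and the second equality follows.
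\end{proof}

We now return to $M$. Define a vector field $\mathcal Z$ on $M_A$ by
\[
\mathcal Z(p)=\sum_{(p,\mu)\in\mathcal M_d}u^nH,
\]
the sum being taken over the eigenvalues $\mu$ of multiplicity $d$ at $p$. The next lemma is proved in the Appendix.

\begin{lemma}\label{stokes}
The function $\dv\mathcal Z$ is integrable on $M_A$, and $\int_{M_A}\dv\mathcal Z=0$.
\end{lemma}

\begin{proof}[\bf Proof of Theorem \ref{dichotomy}]
Let $d$ be the rank of $V$. If $d=n$, then $V$ is parallel, so assume that $d<n$. By Proposition \ref{divbound} and Lemma \ref{transport}, on $\mathcal M_d$ we have
\[
\dv(u^nH)=4nu^n|H|^2+u^n\dv H\geq(3n+1)u^n|H|^2.
\]
Summing over the eigenvalues of multiplicity $d$ and applying Lemma \ref{stokes}, we obtain $uH\equiv0$ on $\mathcal M_d$. By analyticity, on each connected component either $u\equiv0$ or $H\equiv0$. In the first case the leaves are locally conformally flat. In the second case $V$ is parallel, by Proposition \ref{divbound}.
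\end{proof}

\section{The curvature term when the leaves are conformally flat}\label{algebra}

In this section, $g$ and the Codazzi tensor $A$ need only be smooth. We fix $p\in M_A$, denote the eigenspaces of $A_p$ by $V_1,\ldots,V_k$, and assume that
\begin{equation}\label{flatblocks}
W_{V_a}=0,\qquad 1\leq a\leq k.
\end{equation}

\subsection{The case of nonnegative sectional curvature}

\begin{proposition}\label{decomposable}
If $A$ satisfies \textup{(II)} and \eqref{flatblocks}, then the curvature operator at $p$ has an orthonormal eigenbasis of decomposable bivectors. In particular, its eigenvalues are sectional curvatures.
\end{proposition}

\begin{proof}
By Lemma \ref{DS}, it suffices to consider each $V_a\wedge V_b$ separately. If $a=b$, then $\Rm|_{V_a}=c\varowedge g|_{V_a}$ for a symmetric tensor $c$. The wedge products of the vectors of an orthonormal eigenbasis of $c$ are then eigenvectors. If $a\neq b$ and $V_b$ is spanned by a unit vector $Y$, we diagonalize $\Rm(\cdot,Y,\cdot,Y)$ on $V_a$. The case $\dim V_a=1$ is the same.

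Suppose that $a\neq b$ and that both eigenspaces have dimension at least two. The proofs of Lemma \ref{first} and Proposition \ref{linear} are local, and apply to any smooth eigendistribution of rank at least two. We apply them to $V=V_a$. Let $X,Y,Z$ be sections of $V_a$, $V_b$ and a third eigendistribution $V_c$. By (II),
\[
(\mu_b-\mu_c)\ip{\nabla_XY,Z}=(\nabla_XA)(Y,Z)=0.
\]
Thus $V_b\subset N$ is parallel along the leaf $L$ of $V_a$ through $p$. On $V_b$ we have $P=h\,\mathrm{Id}$, where $h=(\mu_b-\mu_a)^{-1}$. Equation \eqref{key} then gives
\[
h\,\Rm(X,Y,X,Y)=|X|^2\ip{\Xi Y,Y}-\big(\nabla_L^2h(X,X)+h|H|^2|X|^2\big)|Y|^2.
\]
By \eqref{sym}, this identity can be polarized. We obtain symmetric forms $\alpha$ on $V_a$ and $\beta$ on $V_b$ such that
\[
\Rm(X,Y,X',Y')=\alpha(X,X')\ip{Y,Y'}+\ip{X,X'}\beta(Y,Y').
\]
The wedge products of eigenvectors of $\alpha$ with eigenvectors of $\beta$ give the required basis of $V_a\wedge V_b$.
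\end{proof}

\subsection{The case of strongly nonnegative curvature}

Without (II), the argument above no longer shows that $\Rm\geq0$, and we estimate $\mathcal B(\Rm,W)$ directly. Let $A$ now be the Schouten tensor of a metric with harmonic Weyl tensor. Then $W=\Rm-\frac1{n-2}A\varowedge g$ also satisfies the conclusion of Lemma \ref{DS} and \eqref{sym}. Hence there is an orthogonal decomposition
\[
W=\sum_aW_a+\sum_{a<b}W_{ab},
\]
where $W_a$ has all its indices in $V_a$, and $W_{ab}$ has two indices in each of $V_a$ and $V_b$. By \eqref{sym}, $W_{ab}$ is determined by an element of $S^2V_a\otimes S^2V_b$. We also split
\[
\Lambda^2T_pM=\mathfrak h\oplus\mathfrak m,\qquad\mathfrak h=\bigoplus_a\Lambda^2V_a,\qquad\mathfrak m=\bigoplus_{a<b}V_a\wedge V_b.
\]
If an operator $Q$ preserves this splitting, we write $Q=Q^{\mathfrak h}+Q^{\mathfrak m}$ accordingly. The $4$-forms in the next lemma do preserve it.

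\begin{lemma}\label{half}
The following identities hold.
\begin{enumerate}
\item If $\omega\in\Lambda^4V_a$, then $\mathcal B(\omega,W_a)=0$, and $\mathcal B(\omega,W_{ab})=0$ for $b\neq a$.
\item If $\omega\in\Lambda^2V_a\wedge\Lambda^2V_b$ with $a\neq b$, then
\[
\mathcal B(\omega^{\mathfrak m},W)=\tfrac12\mathcal B(\omega^{\mathfrak h},W_{ab}).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For item 1, we may assume by linearity that $\omega=e_1\wedge e_2\wedge e_3\wedge e_4$, with the $e_i$ orthonormal. Put $\xi_{ij}=e_i\wedge e_j$. Then
\[
\mathcal B(\omega,F)=-2\ip{(\xi_{12}\xi_{34}-\xi_{13}\xi_{24}+\xi_{14}\xi_{23})F,F}.
\]
On polynomials, $\xi_{ij}$ acts as $x_j\partial_i-x_i\partial_j$, and the operator in parentheses is zero. In particular, it annihilates $S^2V_a$. Therefore it annihilates $W_{ab}$. It also annihilates $W_a$, which by \eqref{flatblocks} has the form $c\varowedge g|_{V_a}$ with $c\in S^2V_a$.

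For item 2, choose orthonormal bases $\{e_i\}$ of $V_a$ and $\{f_\alpha\}$ of $V_b$. We may assume that $\omega=e_1\wedge e_2\wedge f_1\wedge f_2$. Set
\[
w_{ij}^{\alpha\beta}=W(e_i,f_\alpha,e_j,f_\beta),\qquad
\tau=\sum_{i,\alpha}\big(w_{1i}^{1\alpha}w_{2i}^{2\alpha}-w_{1i}^{2\alpha}w_{2i}^{1\alpha}\big).
\]
The tensor $w$ is symmetric in its lower indices and in its upper indices. We express both sides of the identity in terms of $\tau$.

Let $\eta=e_1\wedge e_2$ and $\eta'=f_1\wedge f_2$. The tensor $W_{ab}$ consists of four orthogonal copies of $\pm w$. In $\ip{\eta\eta'w,w}$, each of the four choices of a lower and an upper index on which $\eta$ and $\eta'$ act contributes $2\tau$. Thus
\begin{equation}\label{hpart}
\mathcal B(\omega^{\mathfrak h},W_{ab})=2\ip{\eta W_{ab},\eta'W_{ab}}=-8\ip{\eta\eta'w,w}=-64\tau.
\end{equation}

Next, let $\zeta_{i\alpha}=e_i\wedge f_\alpha$. The products $\zeta_{12}\zeta_{21}$ and $\zeta_{11}\zeta_{22}$ vanish on vectors. Hence
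\[
\mathcal B(\omega^{\mathfrak m},W)=2\ip{\zeta_{12}W,\zeta_{21}W}-2\ip{\zeta_{11}W,\zeta_{22}W}=-2\sum_{1\leq r<s\leq4}\ip{E_{rs}W,W},
\]
where $E_{rs}$ denotes the action, on the slots $r$ and $s$, of
\[
E=\zeta_{12}\otimes\zeta_{21}+\zeta_{21}\otimes\zeta_{12}-\zeta_{11}\otimes\zeta_{22}-\zeta_{22}\otimes\zeta_{11}.
\]
The operator $E$ is self-adjoint and commutes with the exchange of the two factors. Its nonzero matrix entries are determined by these two properties and by
\[
E(e_1\otimes e_2)=f_2\otimes f_1-f_1\otimes f_2,\qquad E(e_i\otimes f_\alpha)=-\eta'f_\alpha\otimes\eta e_i.
\]

The entries of the first kind contribute nothing. Indeed, by the first Bianchi identity, inserting $e_1\otimes e_2-e_2\otimes e_1$ in any two slots of $W$ gives a multiple of $W(e_1\wedge e_2)\in\Lambda^2V_a$. This is orthogonal to $W(f_1\wedge f_2)\in\Lambda^2V_b$.

The entries of the second kind interchange an index in $V_a$ with an index in $V_b$. A nonzero component of $W$ having indices in both spaces has one of each in the slots $1,2$, and one of each in the slots $3,4$. The interchange destroys this property unless $(r,s)=(1,2)$ or $(3,4)$. For these two pairs, summing over an orthonormal basis of $T_pM$ in $x$ and $y$, we find
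\[
\ip{E_{rs}W,W}=4\sum_{x,y}\big(W(e_1,f_1,x,y)W(e_2,f_2,x,y)-W(e_1,f_2,x,y)W(e_2,f_1,x,y)\big)=8\tau.
\]
Therefore $\mathcal B(\omega^{\mathfrak m},W)=-32\tau$. Comparing with \eqref{hpart} proves item 2.
\end{proof}

\begin{proposition}\label{thorpe}
Suppose that the Weyl tensor is harmonic and that the Schouten tensor satisfies \eqref{flatblocks}. If $\Rm+\omega\geq0$ at $p$ for some $4$-form $\omega$, then $\mathcal B(\Rm,W)\geq0$ at $p$.
\end{proposition}

\begin{proof}
By Lemma \ref{DS}, $\Rm$ is invariant under the isometries of $T_pM$ which equal $\pm\mathrm{Id}$ on each $V_a$. Averaging $\omega$ over this group, we may assume that
\[
\omega=\sum_a\omega_a+\sum_{a<b}\omega_{ab},\qquad\omega_a\in\Lambda^4V_a,\quad\omega_{ab}\in\Lambda^2V_a\wedge\Lambda^2V_b.
\]
Let $Q_a$ be the operator equal to $\Rm+\omega_a$ on $\Lambda^2V_a$ and to zero on its orthogonal complement. Restricting the quadratic form of $\Rm+\omega$ to suitable subspaces, we see that
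\[
(\Rm+\omega)^{\mathfrak m}\geq0,\qquad Q_a\geq0,\qquad Q_a+Q_b+\omega_{ab}^{\mathfrak h}\geq0.
\]
The operator $\omega_{ab}^{\mathfrak h}$ interchanges $\Lambda^2V_a$ and $\Lambda^2V_b$. Conjugating by the map which is $\mathrm{Id}$ on the former and $-\mathrm{Id}$ on the latter, we also get $Q_a+Q_b-\omega_{ab}^{\mathfrak h}\geq0$. By convexity,
\[
Q_a+Q_b-\tfrac12\omega_{ab}^{\mathfrak h}\geq0.
\]

The action of $\mathfrak h$ preserves the number of indices of a tensor in each eigenspace, and $\Lambda^2V_c$ annihilates the tensors with no index in $V_c$. Together with item 1 of Lemma \ref{half}, this gives
\[
\mathcal B(\Rm^{\mathfrak h},W)=\sum_a\mathcal B(Q_a,W_a)+\sum_{a<b}\mathcal B(Q_a+Q_b,W_{ab}).
\]
Now write $\Rm^{\mathfrak m}=(\Rm+\omega)^{\mathfrak m}-\sum_{a<b}\omega_{ab}^{\mathfrak m}$ and apply item 2. We obtain
\[
\mathcal B(\Rm,W)=\mathcal B\big((\Rm+\omega)^{\mathfrak m},W\big)+\sum_a\mathcal B(Q_a,W_a)+\sum_{a<b}\mathcal B\big(Q_a+Q_b-\tfrac12\omega_{ab}^{\mathfrak h},W_{ab}\big),
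\]
and every term on the right is nonnegative.
\end{proof}

\section{Harmonic Weyl tensor: proofs of the rigidity results}\label{proofs}

\begin{proof}[\bf Proof of Theorems \ref{main} and \ref{strong}]
Let $A$ be the Schouten tensor. Suppose first that an eigendistribution $V$ of rank at least four is parallel on a connected open set $U$. We claim that $R$ is constant on $U$. If $V=TU$, then $U$ is Einstein and the claim is Schur's lemma. Otherwise, $U$ is locally a Riemannian product. For unit vectors $X$ and $Y$ tangent to different factors, we have $(\nabla_X\Ric)(Y,Y)=(\nabla_Y\Ric)(X,Y)=0$, and so
\[
0=(\nabla_XA)(Y,Y)-(\nabla_YA)(X,Y)=-\frac{X(R)}{2(n-1)}.
\]
This proves the claim. By analyticity, $R$ is constant on $M$. Lemma \ref{BE} then gives $\nabla A=0$, that is, $\nabla\Ric=0$.

Suppose now that there is no such parallel eigendistribution. By Theorem \ref{dichotomy}, condition \eqref{flatblocks} holds at every point of $M_A$. Under the hypotheses of Theorem \ref{main}, Proposition \ref{decomposable} gives $\Rm\geq0$ on $M_A$, and hence $\mathcal B(\Rm,W)\geq0$ there. Under the hypotheses of Theorem \ref{strong}, the last inequality follows from Proposition \ref{thorpe}. In both cases, Lemma \ref{bochner} shows that $M$ is locally conformally flat or locally symmetric.

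Finally, if all multiplicities on $M_A$ are at most three, then \eqref{flatblocks} holds trivially. The previous paragraph then applies without Theorem \ref{dichotomy}, and thus without analyticity.
\end{proof}

\begin{proof}[\bf Proof of Corollary \ref{positive}]
A metric with positive sectional curvature is locally irreducible, so it is Einstein if its Ricci tensor is parallel. If it is locally conformally flat, then its universal covering, which is compact, is conformally diffeomorphic to $\mathbb S^n$ by Kuiper's theorem \cite{kuiper}.
\end{proof}

\begin{proof}[\bf Proof of Corollary \ref{two}]
In both cases there are no coupled triples on the given open set. This is clear if there are at most two eigenvalues. On a multiply warped product $I\times_{h_1}N_1\times\cdots\times_{h_k}N_k$ with Einstein fibers, each Ricci eigendistribution is a sum of tangent bundles of factors. Any sum of eigendistributions is then integrable, and Lemma \ref{coupled} applies. By the second part of that lemma, there are no coupled triples on $M_A$, and we conclude by Theorem \ref{main}.

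Suppose that $\Ric+\nabla^2f=\lambda g$ for functions $f$ and $\lambda$, with $f$ nonconstant. By \cite[Theorem 1.2]{bhs}, on some open set $g$ is a multiply warped product with a one-dimensional base and Einstein fibers. So the first part applies. If the Ricci tensor is parallel, then $R$ is constant. But a closed nontrivial almost Ricci soliton with constant scalar curvature is a round sphere \cite{bbr}. Thus $M$ is locally conformally flat in either case.
\end{proof}

\begin{proof}[\bf Proof of Corollary \ref{sphere}]
By \eqref{codazzi} and analyticity, a Codazzi tensor with a single eigenvalue on an open set is a constant multiple of $g$. Hence every eigendistribution has rank less than $n$. None of them is parallel, because the sectional curvature is positive. By Theorem \ref{dichotomy} and Proposition \ref{decomposable}, the eigenvalues of $\Rm$ on $M_A$ are sectional curvatures. They are therefore bounded below by a positive constant, and by continuity $\Rm>0$ on $M$. The last assertion is the theorem of B\"ohm and Wilking \cite{bw}.
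\end{proof}

\begin{remark}\label{smoothfail}
Corollary \ref{sphere} is false for smooth data. In normal coordinates at a point of $\mathbb{CP}^2$, all convex combinations of the Fubini--Study metric and the round metric have positive sectional curvature at the origin. By the local flexibility lemma of B\"ar and Hanke \cite{bh}, $\mathbb{CP}^2$ has a smooth metric of positive sectional curvature which has constant curvature $1$ on a small ball. If $\varphi$ is a nonzero radial function with compact support in this ball, then $\nabla^2\varphi+\varphi g$ is a nontrivial Codazzi tensor with at most two eigenvalues.
\end{remark}

\section{Appendix: integration across the collisions of eigenvalues}

\begin{proof}[\bf Proof of Lemma \ref{stokes}]
The set $M\setminus M_A$ has measure zero. We show that $\mathcal Z$ belongs to the Sobolev space $W^{1,1}$ on $M$. The lemma then follows from the divergence theorem.

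By \eqref{du}, for every tangent vector $v$,
\[
2\ip{uH,v}=\ip{W_V,(\nabla_{v^N}\Rm)|_V}.
\]
Consequently, in an orthonormal frame, the components of $u^nH$ are universal polynomials in the components of $\Rm$, of $\nabla\Rm$ and of the orthogonal projection $\pi_V$ onto $V$. No derivative of $\pi_V$ occurs. In particular, $\mathcal Z$ is bounded.

Fix a closed cube contained in an analytic chart, and a coordinate direction $\partial_i$. Since $M\setminus M_A$ is a proper analytic subset, almost every segment of the cube parallel to $\partial_i$ meets it in a finite set. Let $\ell$ be such a segment. In an analytic orthonormal frame, $A|_\ell$ is an analytic one-parameter family of symmetric matrices. By Rellich's theorem \cite[Chapter II, \S6]{kato}, its eigenprojections extend analytically across the finitely many exceptional points. By the previous paragraph, $\mathcal Z|_\ell$ extends analytically to all of $\ell$. Thus $\mathcal Z$ is absolutely continuous on almost every coordinate segment.

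It remains to check that the partial derivatives are integrable. Eigenvalues, multiplicities and eigenprojections depend semialgebraically on a symmetric matrix. So, on the cube, the components $\mathcal Z^j$ are definable in the o-minimal structure $\mathbb R_{\rm an}$ of globally subanalytic sets. The same holds for the sets $\{\partial_i\mathcal Z^j>0\}$ and $\{\partial_i\mathcal Z^j<0\}$. In a definable family of sets, the number of connected components is uniformly bounded \cite{vdm}. Hence there is a number $m$, independent of $\ell$, such that each of these two sets meets $\ell$ in at most $m$ intervals. On each interval $\mathcal Z^j$ is monotone, and therefore
\[
\int_\ell|\partial_i\mathcal Z^j|\,\mathrm dx_i\leq4m\sup|\mathcal Z^j|.
\]
By Fubini's theorem, $\partial_i\mathcal Z^j$ is integrable on the cube. A bounded function which is absolutely continuous on almost every coordinate segment, and has integrable partial derivatives, belongs to $W^{1,1}$. Covering $M$ by the interiors of finitely many cubes finishes the proof.
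\end{proof}

\begin{thebibliography}{99}

\bibitem{bh} B\"ar, C.; Hanke, B. \textit{Local flexibility for open partial differential relations}. Comm. Pure Appl. Math. 75, 1377--1415, 2022.

\bibitem{bbr} Barros, A.; Batista, R.; Ribeiro Jr, E. \textit{Compact almost Ricci solitons with constant scalar curvature are gradient}. Monatsh. Math. 174, 29--39, 2014.

\bibitem{be} Berger, M.; Ebin, D. \textit{Some decompositions of the space of symmetric tensors on a Riemannian manifold}. J. Differential Geom. 3, 379--392, 1969.

\bibitem{besse} Besse, A. L. \textit{Einstein manifolds}. Springer, 1987.

\bibitem{bm} Bettiol, R. G.; Mendes, R. A. E. \textit{Strongly nonnegative curvature}. Math. Ann. 368, 971--986, 2017.

\bibitem{bw} B\"ohm, C.; Wilking, B. \textit{Manifolds with positive curvature operators are space forms}. Ann. of Math. 167, 1079--1097, 2008.

\bibitem{bhs} Borges, V.; Hor\'acio, M. A. R. M.; dos Santos, J. P. \textit{Local structure of gradient almost Ricci solitons with harmonic Weyl tensor}. arXiv preprint, October 2025.

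\bibitem{catino} Catino, G. \textit{Generalized quasi-Einstein manifolds with harmonic Weyl tensor}. Math. Z. 271, 751--756, 2012.

\bibitem{cmm} Catino, G.; Mantegazza, C.; Mazzieri, L. \textit{A note on Codazzi tensors}. arXiv:1205.3460.

\bibitem{cmr} Colombo, G.; Mariani, M.; Rigoli, M. \textit{Tachibana-type theorems on complete manifolds}. arXiv:2202.09702.

\bibitem{derd} Derdzi\'nski, A. \textit{Classification of certain compact Riemannian manifolds with harmonic curvature and non-parallel Ricci tensor}. Math. Z. 172, 273--280, 1980.

\bibitem{dr} Derdzi\'nski, A.; Roter, W. \textit{On conformally symmetric manifolds with metrics of indices 0 and 1}. Tensor (N.S.) 31, 255--259, 1977.

\bibitem{ds} Derdzi\'nski, A.; Shen, C.-L. \textit{Codazzi tensor fields, curvature and Pontryagin forms}. Proc. London Math. Soc. 47, 15--26, 1983.

\bibitem{vdm} van den Dries, L.; Miller, C. \textit{Geometric categories and o-minimal structures}. Duke Math. J. 84, 497--540, 1996.

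\bibitem{fega} Fern\'andez-L\'opez, M.; Garc\'ia-R\'io, E. \textit{Rigidity of shrinking Ricci solitons}. Math. Z. 269, 461--466, 2011.

\bibitem{ferus} Ferus, D. \textit{Totally geodesic foliations}. Math. Ann. 188, 313--316, 1970.

\bibitem{fulu} Fu, H.; Lu, Y. \textit{Manifolds with harmonic Weyl curvature and curvature operator of the second kind}. arXiv:2602.07313.

\bibitem{kato} Kato, T. \textit{Perturbation theory for linear operators}. Second edition, Springer, 1976.

\bibitem{kim1} Kim, J. \textit{On a classification of 4-d gradient Ricci solitons with harmonic Weyl curvature}. J. Geom. Anal. 27, 986--1012, 2017.

\bibitem{kim2} Kim, J. \textit{Four-dimensional gradient almost Ricci solitons with harmonic Weyl curvature}. Math. Nachr. 294, 774--793, 2021.

\bibitem{kim3} Kim, J. \textit{Classification of gradient Ricci solitons with harmonic Weyl curvature}. J. Geom. Anal. 35, article 139, 2025.

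\bibitem{kuiper} Kuiper, N. H. \textit{On conformally-flat spaces in the large}. Ann. of Math. 50, 916--924, 1949.

\bibitem{lipe} Li, X.; Petersen, P. \textit{Tachibana's theorem revisited}. arXiv:2609.36226.

\bibitem{merton} Merton, G. \textit{Codazzi tensors with two eigenvalue functions}. arXiv:1111.7002.

\bibitem{muse} Munteanu, O.; Sesum, N. \textit{On gradient Ricci solitons}. J. Geom. Anal. 23, 539--561, 2013.

\bibitem{pw} Petersen, P.; Wink, M. \textit{New curvature conditions for the Bochner technique}. Invent. Math. 224, 33--54, 2021.

\bibitem{pigola} Pigola, S.; Rigoli, M.; Rimoldi, M.; Setti, A. G. \textit{Ricci almost solitons}. Ann. Sc. Norm. Super. Pisa Cl. Sci. 10, 757--799, 2011.

\bibitem{reck} Reckziegel, H. \textit{Completeness of curvature surfaces of an isometric immersion}. J. Differential Geom. 14, 7--20, 1979.

\bibitem{ribeiro} Ribeiro Jr, E. \textit{Rigidity of four-dimensional compact manifolds with harmonic Weyl tensor}. arXiv:1410.3398.

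\bibitem{tachibana} Tachibana, S. \textit{A theorem on Riemannian manifolds of positive curvature operator}. Proc. Japan Acad. 50, 301--302, 1974.

\bibitem{thorpe} Thorpe, J. A. \textit{The zeros of nonnegative curvature operators}. J. Differential Geom. 5, 113--125, 1971.

\bibitem{tojeiro} Tojeiro, R. \textit{Conformal de Rham decomposition of Riemannian manifolds}. arXiv:math/0404434.

\bibitem{tran} Tran, H. \textit{On closed manifolds with harmonic Weyl curvature}. Adv. Math. 322, 861--891, 2017.

\bibitem{walczak} Walczak, P. G. \textit{An integral formula for a Riemannian manifold with two orthogonal complementary distributions}. Colloq. Math. 58, 243--252, 1990.

\end{thebibliography}
\end{document}
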